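\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\dot{\mathcal B}}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\BV}{\dot{BV}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\lc}{\lesssim}
\DeclareMathOperator{\meas}{meas}

\title[Besov--Sobolev spaces and differences]{Besov--Sobolev spaces and differences: the sharp range and the endpoint of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all parameters $0<p<\infty$, $0<r\le\infty$, $s,\ga\in\R$ for which the Besov--Sobolev space $\cB^s_p(\ga,r)$ is characterized by $M$th order differences of measurable functions. The condition is $d(1/p-1)_+<s<M$. The case $p>1$, $r\ge1$, $0<s<M$ is due to Dom\'inguez, Seeger, Street, Van Schaftingen and Yung. We also give a Fourier analytic description of the difference spaces that needs no upper bound on $s$. At the endpoint $p=s=M=1$ we show that the exceptional space $\BV(\ga)$ of Brezis, Seeger, Van Schaftingen and Yung equals $\BV\cap\cB^1_1(\ga,\infty)$. As an application, every polynomial rate of $n$-term wavelet approximation in $L^q$, $1<q<\infty$, is characterized by differences.
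\end{abstract}

\maketitle

\section{Introduction and statements of results}

For a measurable function $f:\R^d\to\mathbb C$ write $\Delta_hf=f(\cdot+h)-f$. Given an integer $M\ge1$ and $b,\ga\in\R$, put
\[
\cQ_{M,b}f(x,h)=\frac{\Delta^M_hf(x)}{|h|^b},\qquad d\nu_\ga(x,h)=|h|^{\ga-d}\,dx\,dh .
\]
Weak type quasi-norms of these quotients describe the first order Sobolev spaces \cite{BVY,BSVY}. Dom\'inguez, Seeger, Street, Van Schaftingen and Yung \cite[Theorem 1.3]{DSSVY} gave a Littlewood--Paley description of the condition $\cQ_{M,s+\ga/p}f\in L^{p,r}(\nu_\ga)$ when
\begin{equation}\label{old}
1<p<\infty,\qquad 1\le r\le\infty,\qquad 0<s<M .
\end{equation}
Two cases of interest lie outside this range. The first is $p\le1$, which governs fast rates of nonlinear approximation; an extension to it is proposed in \cite{DSSVY} after Corollary 1.17. The second is $p=s=M=1$, $r=\infty$, $-1\le\ga<0$. There the condition defines a proper subspace of $\BV$, and \cite[\S7A]{BSVY} asks how it relates to other function spaces. We determine the exact range of validity of the theorem of \cite{DSSVY}, and we identify this endpoint space.

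\subsection*{The two scales of spaces}
We use the Lorentz quasi-norm
\[
\|g\|_{L^{p,r}(\mu)}=\big\|\la\,\mu\{|g|>\la\}^{1/p}\big\|_{L^r(d\la/\la)}.
\]
As in \cite{DSSVY}, fix a smooth radial $\varphi$, supported in $\{3/4<|\xi|<7/4\}$ and equal to $1$ on $\{7/8\le|\xi|\le9/8\}$, with $\sum_k\varphi(2^{-k}\xi)=1$ for $\xi\ne0$. Set $L_k=\varphi(2^{-k}D)$. Let $\mu_\ga$ be the measure on $\R^d\times\Z$ which equals $2^{-k\ga}dx$ on $\R^d\times\{k\}$. We write $\cS_\infty$ for the Schwartz functions with all moments zero, and $\cP_{M-1}$ for the polynomials of degree less than $M$. A function $f$ is \emph{tempered} if $(1+|x|)^{-N}f\in L^1$ for some $N$.

\begin{defn}
Let $0<p<\infty$, $0<r\le\infty$, $s,\ga\in\R$, and set
\[
b=s+\ga/p,\qquad \sigma_p=d\max\{1/p-1,0\}.
\]
The space $\cB^s_p(\ga,r)\subset\cS_\infty'$, and the space $\fB_{M,s,p}(\ga,r)$ of measurable functions modulo $\cP_{M-1}$, are defined by the finiteness of
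\[
\|f\|_{\cB^s_p(\ga,r)}=\big\|2^{kb}L_kf(x)\big\|_{L^{p,r}(\mu_\ga)},\qquad
\|f\|_{\fB_{M,s,p}(\ga,r)}=\|\cQ_{M,b}f\|_{L^{p,r}(\nu_\ga)} .
\]
We abbreviate them to $\cB$ and $\fB$ when the parameters are clear.
\end{defn}

For $r=p$ neither space depends on $\ga$, and the first is $\dot B^s_{p,p}$. The inhomogeneous version of $\cB$ goes back to Krepkogorski\u\i\ \cite{K1,K2}.

\subsection*{The sharp range for the characterization by differences}
The main theorem of \cite{DSSVY} says that the following two assertions hold under \eqref{old}.
\begin{itemize}
\item[(A)] Every $f\in\cB$ agrees on $\cS_\infty$ with a tempered function $f_\circ$ such that $\|f_\circ\|_{\fB}\le C\|f\|_{\cB}$.
\item[(B)] Every measurable $f$ with $\|f\|_\fB<\infty$ is tempered, and $\|f\|_{\cB}\le C\|f\|_\fB$.
\end{itemize}
The function $f_\circ$ in (A) is necessarily unique modulo $\cP_{M-1}$, by Lemma \ref{unique}.

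\begin{theorem}\label{main}
Let $M\ge1$, $0<p<\infty$, $0<r\le\infty$ and $s,\ga\in\R$. Then \textup{(A)} and \textup{(B)} both hold if and only if $\sigma_p<s<M$. More precisely:

\textup{(i)} \textup{(A)} holds if and only if $0<s<M$ and one of the following is satisfied:
\[
s>\sigma_p;\qquad s=\sigma_p\text{ and }r\le1;\qquad s=\sigma_p\text{ and }\ga=-d .
\]

\textup{(ii)} \textup{(B)} holds whenever $s>\sigma_p$. For $0<s<M$ this condition is also necessary.
\end{theorem}

For $r=p$ and $\sigma_p<s<M$ the equivalence of quasi-norms is classical under a priori integrability assumptions \cite[\S2.5.12, \S5.2.3]{T}. On the line $s=\sigma_p$, local integrability in ordinary Besov spaces was settled by Sickel and Triebel \cite{ST}, and their various definitions were compared by Schneider \cite{Sch}.

The main issue for $p\le1$ and $r\ne p$ is (B). In \cite{DSSVY} one recovers $f$ from $\cQ_{M,b}f$ by a linear operator on $L^p(\nu_\ga)$, and then interpolates. For $p<1$ no such operator is bounded, since $L^p(\nu_\ga)$ has trivial dual. We use instead best local polynomial approximation in $L^u$, $u<p$, in the manner of DeVore and Popov \cite{DP} and Hedberg and Netrusov \cite{HN}, and we interpolate only positive majorants. This also avoids the theory of functional equations used in \cite{DSSVY} to handle measurable functions.

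\subsection*{Removing the upper bound on $s$}
Although (A) fails for $s\ge M$, the space $\fB$ still has a Fourier analytic description. Let $\phi=1-\sum_{k\ge1}\varphi(2^{-k}\cdot)$ and $\Phi_k=\phi(2^{-k}D)$.

\begin{theorem}\label{low}
Let $M\ge1$, $0<p<\infty$, $0<r\le\infty$, $\ga\in\R$ and $s>\sigma_p$. Then
\begin{equation}\label{loweq}
\|\cQ_{M,b}f\|_{L^{p,r}(\nu_\ga)}\approx\big\|2^{k(b-M)}\nabla^M\Phi_kf(x)\big\|_{L^{p,r}(\mu_\ga)}
\end{equation}
for all tempered functions $f$. A measurable function for which the left side is finite is a tempered function, and so is a tempered distribution for which the right side is finite.
\end{theorem}

For $s=M$, this theorem and \eqref{F} below give the Hardy space bound
\[
\|\cQ_{M,M+\ga/p}f\|_{L^{p,\infty}(\nu_\ga)}\lc\|\nabla^Mf\|_{H^p},\qquad p>\tfrac d{d+M},\quad\ga\ne0 .
\]
The range $s>M$ is not vacuous when $p<1$: the indicator of a cube belongs to $\fB_{1,s,p}(\ga,p)$ for $0<s<1/p$.

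\subsection*{The endpoint of bounded variation}
Let $\BV^M$ be the space of tempered functions for which $\nabla^Mf$ is a finite measure, with total variation $\|\nabla^Mf\|_{\mathcal M}$. Thus $\BV^1=\BV$. Brezis, Seeger, Van Schaftingen and Yung \cite[Theorems 1.4 and 1.8]{BSVY} showed that $\BV(\ga):=\fB_{1,1,1}(\ga,\infty)$ equals $\BV$ for $\ga\notin[-1,0]$ and is strictly smaller for $-1\le\ga<0$. For related wavelet estimates see \cite{CDDD}, and for higher order formulae for Sobolev norms see \cite{HLYYZ}.

In the range $-1\le\ga<0$, Chen, Yang, Yuan and Zhang \cite{CYYZ} recently proved that $\BV(\ga)$ strictly contains the Hardy--Sobolev space $\dot F^1_{1,2}$ and is not normable. The next theorem determines this space.

\begin{theorem}\label{bv}
Let $M\ge1$ and $\ga\ne0$. Then $\fB_{M,M,1}(\ga,\infty)=\BV^M\cap\cB^M_1(\ga,\infty)$, and
\[
\|\cQ_{M,M+\ga}f\|_{L^{1,\infty}(\nu_\ga)}\approx\|\nabla^Mf\|_{\mathcal M}+\|f\|_{\cB^M_1(\ga,\infty)} .
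\]
In particular $\BV(\ga)=\BV\cap\cB^1_1(\ga,\infty)$ for $-1\le\ga<0$.
\end{theorem}

By \eqref{F} it follows that $\BV\cap\dot F^1_{1,\infty}\hookrightarrow\BV(\ga)$, which contains the embedding of \cite{CYYZ}. The theorem is false for $\ga=0$, by \S\ref{outside}.

\subsection*{Interpolation}
Let $\dot W^{s,p}_M=\fB_{M,s,p}(0,p)$ be the Sobolev--Slobodecki\u\i\ space defined by $M$th differences. The next result also holds for $s\le\sigma_p$, where this is not the Fourier analytic Besov space.

\begin{theorem}\label{interp}
Let $0<p_0,p_1<\infty$, $p_0\ne p_1$, $0<s_0,s_1<M$, $0<\theta<1$ and $0<r\le\infty$. Define $\ga$ by $s_0+\ga/p_0=s_1+\ga/p_1$, and let $(\frac1p,s)=(1-\theta)(\frac1{p_0},s_0)+\theta(\frac1{p_1},s_1)$. Then
\[
[\dot W_M^{s_0,p_0},\dot W_M^{s_1,p_1}]_{\theta,r}=\fB_{M,s,p}(\ga,r).
\]
\end{theorem}

For $p_0,p_1>1$ and $r\ge1$ this is in \cite{DSSVY}. For the Fourier analytic spaces see \cite{K1,K2}.

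\subsection*{Nonlinear wavelet approximation}
Let $\Psi$ be the orthonormal wavelet basis of $L^2(\R^d)$ generated in the usual isotropic way by a compactly supported scaling function and wavelet of class $C^N$. For $1<q<\infty$ let $E_n(f)_q$ be the error of best approximation in $L^q$ by linear combinations of $n$ elements of $\Psi$, with $E_0(f)_q=\|f\|_q$. The space $\cA^\alpha_r\subset L^q$ has quasi-norm $\|(n^{\alpha-1/r}E_{n-1}(f)_q)_{n\ge1}\|_{\ell^r}$.

\begin{theorem}\label{appr}
Let $1<q<\infty$, $\alpha>0$, $0<r\le\infty$, $1/p=\alpha+1/q$ and $M,N>\alpha d$. Then $\cA^\alpha_r=\cB^{\alpha d}_p(-d,r)$, and for $f\in L^q$
\[
\|f\|_{\cA^\alpha_r}\approx\big\||h|^{d/q}\Delta^M_hf(x)\big\|_{L^{p,r}(|h|^{-2d}dx\,dh)} .
\]
\end{theorem}

The case $r=p$ is the theorem of DeVore, Jawerth and Popov \cite{DJP}, which we use in the proof. The case $\alpha<1-1/q$, $r\ge1$ is in \cite[Theorem 1.16, Corollary 1.17]{DSSVY}. Descriptions of $\cA^\alpha_r$ by wavelet coefficients and by abstract interpolation are known for all $\alpha$ \cite{D}.

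\subsubsection*{Notation}
$\cD_k$ is the set of dyadic cubes of side $2^{-k}$, and $\cD=\bigcup_k\cD_k$. A cube $Q$ has centre $x_Q$, side $\ell(Q)$ and concentric dilates $tQ$. We fix smooth partitions of unity $(\chi_Q)_{Q\in\cD_k}$, obtained from one function by translation and dilation, with $\chi_Q$ supported in $2Q$. For $\eta\in\cS$ put $\eta_k=2^{kd}\eta(2^k\cdot)$. For $h\ne0$ the integer $j(h)$ is defined by $2^{-j(h)}\le|h|<2^{1-j(h)}$. Implicit constants never depend on $f$.

\subsubsection*{Structure of the paper}
In \S\ref{s2} we estimate sums of smooth atoms, and in \S\ref{s3} we decompose measurable functions into such sums. Theorem \ref{low} and the positive parts of Theorem \ref{main} are proved in \S\ref{s4}, and the negative parts in \S\ref{s5}. Theorem \ref{bv} is proved in \S\ref{s6}, and Theorems \ref{interp} and \ref{appr} in \S\ref{s7}.

\section{Estimates for sums of atoms}\label{s2}

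For a sequence of numbers $c=(c_Q)_{Q\in\cD}$ put $c_k=\sum_{Q\in\cD_k}|c_Q|\mathbf 1_Q$. For sequences of functions $g=(g_k)_{k\in\Z}$, functions $G(x,h)$, and sequences $c$, define
\[
\|g\|_X=\|2^{kb}g_k(x)\|_{L^{p,r}(\mu_\ga)},\quad
\|G\|_Y=\||h|^{-b}G\|_{L^{p,r}(\nu_\ga)},\quad
\|c\|_Z=\|(c_k)\|_X .
\]
Thus $\|c\|_Z$ is the $L^{p,r}$ quasi-norm of $\ell(Q)^{-b}c_Q$ when each $Q$ has mass $\ell(Q)^{d+\ga}$. For $r=p$,
\[
\|g\|_X^p\approx\sum_k2^{ksp}\|g_k\|_p^p,\qquad
\|G\|_Y^p\approx\int|h|^{-sp-d}\|G(\cdot,h)\|_p^p\,dh .
\]

Let $X_q,Y_q,Z_q$ be the spaces with $L^q$ in place of $L^{p,r}$ and with the same $b,\ga$. Their smoothness index is $b-\ga/q$. Suppose that an operator with $|T(v+w)|\lc|Tv|+|Tw|$ is bounded between two of these scales for $q=q_0$ and $q=q_1$, where $q_0<p<q_1$. Then $K(t,Tv)\lc K(t,v)$ for the Peetre functionals. Since $[L^{q_0},L^{q_1}]_{\theta,r}=L^{p,r}$ for the appropriate $\theta$ \cite[Theorem 5.3.1]{BL}, $T$ is bounded for the exponents $(p,r)$. Consequently, \emph{bounds for such operators under open conditions on $(s,p)$ need only be checked for $r=p$.}

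Restriction to one value of $k$, and the inclusion $\ell^{p,\infty}\subset\ell^q$, give
\begin{equation}\label{single}
\|c_k\|_{L^{p,\infty}}\lc2^{-ks}\|c\|_Z,\qquad
\|c_k\|_q\lc2^{k(\frac dp-\frac dq-s)}\|c\|_Z\quad(p<q\le\infty).
\end{equation}
As in \cite[Lemma 4.2]{DSSVY} we also have
\begin{equation}\label{F}
\|g\|_X\lc\big\|\sup_k2^{ks}|g_k|\big\|_p\qquad\text{if }r=\infty,\ \ga\ne0 .
\end{equation}
Indeed, $2^{kb}|g_k(x)|>\la$ forces $2^{-k\ga}<\la^{-p}\sup_j|2^{js}g_j(x)|^p$, and one sums a geometric series in $k$.

Fix $0<u<\min\{p,1\}$ and set
\[
g_k^*(x)=\Big(\int\frac{2^{kd}|g_k(y)|^u}{(1+2^k|x-y|)^{d+1}}\,dy\Big)^{1/u}.
\]
By the triangle inequality,
\begin{equation}\label{slow}
g_k^*(y)\le(1+2^k|x-y|)^{(d+1)/u}g_k^*(x).
\end{equation}

\begin{lemma}\label{avg}
\textup{(i)} $\|g^*\|_X\lc\|g\|_X$ and $\|g_{j(h)}(x)\|_Y\lc\|g\|_X$.

\textup{(ii)} If $K\ge2$ and $g_k(x)=\big(2^{kd}\int_{2^{-k}\le|h|\le K2^{-k}}|G(x,h)|^u\,dh\big)^{1/u}$, then $\|g\|_X\lc\|G\|_Y$.

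\textup{(iii)} If $g_k\in\cS'$ has spectrum in $\{|\xi|\le2^{k+1}\}$, then $|\partial^\beta g_k|\le C_\beta2^{k|\beta|}g_k^*$ for all $\beta$.
\end{lemma}

\begin{proof}
In (i) and (ii) we may take $r=p$. The first bound in (i) is then Young's inequality in $L^{p/u}$, and the second follows by integrating in $h$. Part (ii) follows from H\"older's inequality in $h$.

For (iii) we use Nikol'ski\u\i's inequality: $\|\partial^\beta v\|_\infty\le C_\beta\|v\|_u$ for $v\in\cS$ with spectrum in a fixed ball \cite[\S1.3.2]{T}. Apply it to $v(y)=g_k(x+2^{-k}y)\eta(y)$, where $\widehat\eta\in C_c^\infty$ and $\eta(0)=1$. We have $\|v\|_u\lc g_k^*(x)$. Now differentiate $v/\eta$ at $y=0$.
\end{proof}

If $g_k$ is as in (iii), or is constant on each cube of $\cD_k$, then $|g_k|\lc g_k^*$. In both cases \eqref{slow} gives
\begin{equation}\label{conv}
|\eta_k|*|g_k|\le C_\eta\, g_k^*\qquad(\eta\in\cS).
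\end{equation}

A family $a=(a_Q)_{Q\in\cD}$ of smooth functions is \emph{adapted to $c$} if $a_Q$ is supported in $2Q$ and $|\partial^\beta a_Q|\le C_\beta\ell(Q)^{-|\beta|}|c_Q|$ for all $\beta$. We write $A_k=\sum_{Q\in\cD_k}a_Q$. Since $|A_k|$ is dominated by a sum of $3^d$ translates of $c_k$, it satisfies the bounds \eqref{single}. If $s>\sigma_p$ we can choose $q>\max\{p,1\}$ with $s>d/p-d/q$, and then
\begin{equation}\label{Lq}
\sum_{k\ge j}\|A_k\|_q<\infty\qquad(j\in\Z,\ c\in Z).
\end{equation}

\begin{lemma}\label{atoms}
Let $a$ be adapted to $c$. Each of the following is $\lc\|c\|_Z$:

\textup{(i)} $\big\|\sum_{\ell(Q)\le|h|}|\Delta_h^Ma_Q(x)|\big\|_Y$, if $s>0$;

\textup{(ii)} $\big\|\sum_{\ell(Q)>|h|}|\Delta_h^Ma_Q(x)|\big\|_Y$, if $s<M$;

\textup{(iii)} $\big\|(\sum_{\ell(Q)\le2^{-j}}|\eta_j*a_Q|)_j\big\|_X$, if $\eta\in\cS$ and $s>\sigma_p-m$, where $m\ge0$ is an integer such that all moments of order less than $m$ of each $a_Q$ vanish;

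\textup{(iv)} $\big\|(\sum_{\ell(Q)>2^{-j}}|\eta_j*a_Q|)_j\big\|_X$, if $\eta\in\cS_\infty$.
\end{lemma}

\begin{proof}
Let $Q\in\cD_k$ and let $R$ be large. Taylor's formula gives the standard bounds (compare \cite{FJ})
\begin{align*}
|\Delta_h^Ma_Q(x)|&\lc|c_Q|\min\{1,2^k|h|\}^M\sum_{i=0}^M\mathbf 1_{2Q}(x+ih),\\
|\eta_j*a_Q(x)|&\lc|c_Q|\,2^{(j-k)(d+m)}(1+2^j|x-x_Q|)^{-R}&&\text{in (iii)},\\
|\eta_j*a_Q(x)|&\lc|c_Q|\,2^{(k-j)R}(1+2^k|x-x_Q|)^{-R}&&\text{in (iv)}.
\end{align*}
The sums of the right sides are sublinear operators in $c$, so we may take $r=p$. For $n\le k$ we have
\[
\Big\|\sum_{Q\in\cD_k}|c_Q|2^{(n-k)d}(1+2^n|\cdot-x_Q|)^{-R}\Big\|_p\lc2^{(k-n)\sigma_p}\|c_k\|_p .
\]
This follows from the $p$-triangle inequality if $p\le1$, and from Young's inequality if $p>1$.

Put $j=j(h)$ in (i) and (ii). Sum each majorant over $Q\in\cD_k$ and multiply by $2^{js}$. The $L^p$ quasi-norm of the result is at most $C2^{ks}\|c_k\|_p$ times, respectively,
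\[
2^{-|k-j|s},\qquad2^{-|k-j|(M-s)},\qquad2^{-|k-j|(s-\sigma_p+m)},\qquad2^{-|k-j|(R-s)} .
\]
All four factors decay geometrically. Now use the subadditivity of $\|\cdot\|_p^\rho$, $\rho=\min\{p,1\}$, and Young's inequality in $\ell^{p/\rho}(\Z)$.
\end{proof}

Let $Tv$ denote the Taylor polynomial of $v$ of degree $M-1$ at the origin.

\begin{proposition}\label{synth}
Let $0<s<M$ and let $a$ be adapted to $c\in Z$. Then the series
\[
\Sigma a=\sum_{k\ge0}A_k+\sum_{k<0}(A_k-TA_k)
\]
converges absolutely almost everywhere. Moreover $\sum_{k<0}|A_k-TA_k|\lc|x|^M\|c\|_Z$ and $\|\Sigma a\|_\fB\lc\|c\|_Z$.
\end{proposition}

\begin{proof}
On a unit cube $B$, \eqref{single} and $u<p$ give $\int_B|A_k|^u\lc2^{-ksu}\|c\|_Z^u$. Since $u<1$, this handles $k\ge0$. For $k<0$ use Taylor's formula and $\|\nabla^MA_k\|_\infty\lc2^{k(M+d/p-s)}\|c\|_Z$. Finally $|\Delta_h^M\Sigma a|\le\sum_Q|\Delta_h^Ma_Q|$ almost everywhere, so Lemma \ref{atoms} (i), (ii) apply.
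\end{proof}

\section{Decomposition of measurable functions}\label{s3}

We need Whitney's inequality for small exponents; see \cite{DLev}. For every cube $Q$ and every $f\in L^u(Q)$,
\begin{equation}\label{whitney}
\min_{P\in\cP_{M-1}}\int_Q|f-P|^u\le C(d,M,u)\sup_h\int_{\{x\in Q:\,x+Mh\in Q\}}|\Delta_h^Mf|^u\,dx .
\end{equation}

\begin{proposition}\label{dec}
Let $s>0$ and let $f$ be measurable with $\|f\|_\fB<\infty$. There are a sequence $c$ with $\|c\|_Z\lc\|f\|_\fB$, a family $a$ adapted to $c$ with constants independent of $f$, and smooth functions $f_k$, $k\in\Z$, such that
\[
f_{k+1}-f_k=A_k,\qquad|\nabla^Mf_k|\lc2^{kM}c_k,\qquad\lim_{k\to\infty}f_k=f\quad\text{a.e.}
\]
If also $s<M$, then $f-\Sigma a\in\cP_{M-1}$.
\end{proposition}

\begin{proof}
\emph{Step 1: $f\in L^u_{\rm loc}$.} Let $H=\{1\le|h|\le2\}$. Let $B$ be a ball and $B'$ its $2M$-neighbourhood. Choose $\Lambda$ so large that $E=\{y\in B':|f(y)|>\Lambda\}$ has measure at most $|H|/(2M)$. For each $x\in B$, the $h\in H$ with $x+ih\notin E$ for all $i=1,\dots,M$ fill at least half of $H$. For these $h$ we have $|f(x)|\le|\Delta_h^Mf(x)|+2^M\Lambda$. Hence
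\[
\int_B|f|^u\lc\int_B\int_H|\Delta_h^Mf(x)|^u\,dh\,dx+\Lambda^u|B| .
\]
The right side is finite, because $L^{p,\infty}(B\times H)\subset L^u(B\times H)$.

\emph{Step 2: the coefficients.} Let $P_Q$ and $\widetilde P_Q$ be best approximations to $f$ from $\cP_{M-1}$ in $L^u(2Q)$ and $L^u(6Q)$, respectively. Set
\[
c_Q=\Big(|Q|^{-1}\int_{6Q}|f-\widetilde P_Q|^u\Big)^{1/u}.
\]
To replace the supremum in \eqref{whitney} by an average we use the classical identity
\[
\Delta_h^Mf(x)=\sum_{i=1}^M(-1)^i\binom Mi\big[\Delta^M_{it}f(x+ih)-\Delta^M_{h+it}f(x)\big].
\]
It follows by summing $(-1)^{M+i+n}\binom Mi\binom Mn f(x+ih+int)$ over $0\le i,n\le M$ in both orders.

Let $Q\in\cD_k$ and $|h|\le6\sqrt d\,2^{-k}$. Take $u$th powers in the identity, integrate over $x\in6Q$, and average over $7\sqrt d\le2^k|t|\le8\sqrt d$. The increments $it$ and $h+it$ have length between $2^{-k}$ and $K2^{-k}$, and $x+ih\in KQ$, for some $K=K(d,M)$. So \eqref{whitney} on $6Q$ yields
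\[
c_Q^u\lc|Q|^{-1}\int_{KQ}g_k^u,
\]
where $g$ is as in Lemma \ref{avg} (ii) with $G(x,h)=\Delta_h^Mf(x)$. Thus $c_k\lc g_k^*$, and Lemma \ref{avg} gives $\|c\|_Z\lc\|f\|_\fB$.

\emph{Step 3: the atoms.} Put $f_k=\sum_{Q\in\cD_k}\chi_QP_Q$. Suppose that $Q\in\cD_k$, $Q'\in\cD_k\cup\cD_{k+1}$ and $2Q\cap2Q'\ne\emptyset$. Then $2Q'\subset6Q$, and the minimality of $P_{Q'}$ gives
\[
\int_{2Q'}|P_{Q'}-\widetilde P_Q|^u\le2\int_{2Q'}|f-\widetilde P_Q|^u\le2|Q|c_Q^u .
\]
All quasi-norms on $\cP_{M-1}$ are equivalent, so $|\partial^\beta(P_{Q'}-\widetilde P_Q)|\lc2^{k|\beta|}c_Q$ on $2Q'$. Since $f_n-\widetilde P_Q=\sum_{Q'\in\cD_n}\chi_{Q'}(P_{Q'}-\widetilde P_Q)$, we obtain
\[
|\partial^\beta(f_n-\widetilde P_Q)|\le C_\beta2^{k|\beta|}c_Q\quad\text{on }2Q,\qquad n=k,\,k+1 .
\]
It follows that the functions $a_Q=\chi_Q(f_{k+1}-f_k)$ are adapted to $c$, that $|\nabla^Mf_k|\lc2^{kM}c_k$, and that $\int_Q|f-f_k|^u\lc|Q|c_Q^u$. For $B\in\cD_0$ and $k\ge0$ the last bound and \eqref{single} give
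\[
\int_B|f-f_k|^u\lc\int_Bc_k^u\lc2^{-ksu}\|c\|_Z^u .
\]
This is summable in $k$, so $f_k\to f$ almost everywhere.

Finally let $s<M$. By \eqref{single}, $\|\nabla^Mf_k\|_\infty\to0$ as $k\to-\infty$, and hence $f_k-Tf_k\to0$ pointwise. Both sums in $\Sigma a$ telescope, and $\Sigma a=f-Tf_0$.
\end{proof}

\section{Norm equivalences}\label{s4}

Say that $f$ has \emph{decaying differences of order $M$} if, for almost every $h$, all the sets $\{|\Delta_h^Mf|>\varepsilon\}$, $\varepsilon>0$, have finite measure. This holds for $f\in L^q$ with $q<\infty$, and by Fubini's theorem for $f\in\fB$.

\begin{lemma}\label{unique}
If two functions with decaying differences of order $M$ differ by a polynomial $P$, then $P\in\cP_{M-1}$.
\end{lemma}

\begin{proof}
The polynomial $P$ also has decaying differences. A nonzero polynomial is bounded away from zero on a set of infinite measure. So $\Delta_h^MP=0$ for almost every $h$, and hence for all $h$. Therefore $(h\cdot\nabla)^MP=0$ for all $h$.
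\end{proof}

Elements of $\cB$ also produce atoms. Given $f\in\cB$, put $g_k=L_kf$ and, for $Q\in\cD_k$,
\begin{equation}\label{LPatoms}
a_Q=\chi_QL_kf,\qquad c_Q=g_k^*(x_Q).
\end{equation}
By \eqref{slow} and Lemma \ref{avg}, $a$ is adapted to $c$, $A_k=L_kf$, and $\|c\|_Z\lc\|f\|_{\cB}$.

\begin{proof}[Proof of Theorem \ref{low}]
For $f\in\cS'$ put $v_j=2^{-jM}\nabla^M\Phi_jf$, so that the right side of \eqref{loweq} is $\|v\|_X$. Write $\varphi(\xi)=\sum_{|\beta|=M}m_\beta(\xi)\xi^\beta$ with $m_\beta\in C^\infty_c$. Since $L_j=L_j\Phi_{j+1}$, \eqref{conv} gives $|L_jf|\lc v_{j+1}^*$. A shift of the index is bounded on $X$, so
\begin{equation}\label{Bv}
\|f\|_{\cB}\lc\|v\|_X .
\end{equation}

Suppose that $f$ is measurable and $\|f\|_\fB<\infty$. Proposition \ref{dec} gives $f=f_j+\sum_{k\ge j}A_k$ for each $j$. The sum converges in $L^q$ for some $q>1$ by \eqref{Lq}, and $\nabla^Mf_j$ is bounded by \eqref{single}. Hence $f$ is tempered. For $|\beta|=M$ and $\eta=\partial^\beta\mathcal F^{-1}\phi$, \eqref{conv} gives
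\begin{align*}
2^{-jM}|\partial^\beta\Phi_jf|&\le2^{-jM}|\Phi_j\partial^\beta f_j|+\sum_{k\ge j}|\eta_j*A_k|\\
&\lc c_j^*+\sum_{\ell(Q)\le2^{-j}}|\eta_j*a_Q| .
\end{align*}
By Lemma \ref{avg} (i) and Lemma \ref{atoms} (iii) with $m=0$, we get $\|v\|_X\lc\|c\|_Z\lc\|f\|_\fB$.

Conversely, suppose that $f\in\cS'$ and $\|v\|_X<\infty$. By \eqref{Bv} we may use the atoms \eqref{LPatoms}. In the expansion $f=\Phi_jf+\sum_{k>j}L_kf$ the sum converges in $L^q$ by \eqref{Lq}, so $f$ is a tempered function. For $j=j(h)$, Lemma \ref{avg} (iii) and \eqref{slow} give
\[
|\Delta_h^M\Phi_jf(x)|\lc\sup_{|y-x|\le M|h|}|v_j(y)|\lc v_j^*(x).
\]
Hence, almost everywhere,
\[
|\Delta_h^Mf(x)|\lc v^*_{j(h)}(x)+\sum_{\ell(Q)\le|h|}|\Delta_h^Ma_Q(x)| .
\]
Lemma \ref{avg} (i), Lemma \ref{atoms} (i) and \eqref{Bv} now give $\|f\|_\fB\lc\|v\|_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, sufficiency]
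For $s>\sigma_p$, (B) follows from Theorem \ref{low} and \eqref{Bv}.

To prove (A), let $0<s<M$ and $f\in\cB$. Take the atoms \eqref{LPatoms} and put $f_\circ=\Sigma a$. By Proposition \ref{synth}, $\|f_\circ\|_\fB\lc\|f\|_{\cB}$. It is enough to show that $\sum_{k\ge0}\|L_kf\|_q<\infty$ for some $q\ge1$. Indeed, $f_\circ$ is then tempered, and dominated convergence gives $\int f_\circ\psi=\sum_k\langle L_kf,\psi\rangle=\langle f,\psi\rangle$ for $\psi\in\cS_\infty$.

For $s>\sigma_p$ this summability is \eqref{Lq}. If $s=\sigma_p>0$, then $p<1$, and we claim that
\begin{equation}\label{L1}
\sum_{k\in\Z}\|L_kf\|_1\lc\|f\|_{\cB}\qquad\text{if }r\le1\text{ or }\ga=-d .
\end{equation}
Put $y_Q=\ell(Q)^{-b}c_Q$ and $w_Q=\ell(Q)^{d+\ga}$. Since $b+d=(d+\ga)/p$, the left side of \eqref{L1} is dominated by $\sum_Q|Q|c_Q=\sum_Qy_Qw_Q^{1/p}$. If $\ga=-d$, then $w_Q=1$ and we use $\ell^{p,\infty}\subset\ell^1$. If $r\le1$, we use $1/p>1$ and $L^{p,r}\subset L^{p,1}$:
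\[
\sum_Qy_Qw_Q^{1/p}=\int_0^\infty\sum_{y_Q>\la}w_Q^{1/p}\,d\la\le\int_0^\infty\Big(\sum_{y_Q>\la}w_Q\Big)^{1/p}d\la\lc\|c\|_Z .\qedhere
\]
\end{proof}

\section{Counterexamples: Proof of Theorem \ref{main}, conclusion}\label{s5}

\subsection{Failure of (A) for $s\le0$ and for $s\ge M$}\label{outside}
Let $f\ne0$ with $\widehat f\in C_c^\infty(\R^d\setminus\{0\})$. If (A) holds, then Lemma \ref{unique} gives $\|f\|_\fB\lc\|f\|_{\cB}<\infty$.

A change of variables shows that $\|f\|_\fB=\|t^{-s}\Delta^M_{th}f(x)\|_Y$ for all $t>0$. We have $t^{-M}\Delta_{th}^Mf\to(h\cdot\nabla)^Mf$ as $t\to0$, and $|\Delta_{th}^Mf|\to|f|$ as $t\to\infty$, pointwise. By Fatou's lemma, $\|f\|_\fB=\infty$ if $s\notin[0,M]$. For $s\in\{0,M\}$ the same lemma gives
\[
\|f\|_\fB\ge\big\||h|^{-\ga/p}G(x,h/|h|)\big\|_{L^{p,r}(\nu_\ga)},\qquad G(x,\omega)=(\omega\cdot\nabla)^sf(x).
\]
If $\ga=0$, the distribution function on the right is infinite for small $\la$. If $\ga\ne0$, it equals $|\ga|^{-1}\la^{-p}\|G\|^p_{L^p(\R^d\times S^{d-1})}$. So $\|f\|_\fB=\infty$ unless $r=\infty$ and $\ga\ne0$.

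In this last case, (A), \eqref{F} and the equivalence of quasi-norms on homogeneous polynomials of degree $s$ in $\omega$ imply
\begin{equation}\label{false}
\|\partial_1^sf\|_p\lc\big\|\sup_k2^{ks}|L_kf|\big\|_p .
\end{equation}
Choose $\eta\in\cS$ with spectrum in $\{|\xi|<1/8\}$ and with $|\eta|\ge1$ on $[0,2\pi]^d$. Let
\[
\widehat f(\xi)=(i\xi_1)^{-s}\sum_{k=1}^n\widehat\eta(\xi-2^ke_1).
\]
Then $L_k$ selects the $k$th term, and $2^{ks}|L_kf|\le C_R(1+|x|)^{-R}$ for every $R$. So the right side of \eqref{false} is bounded in $n$. But $\partial_1^sf=\eta\sum_{k=1}^ne^{i2^kx_1}$ has $L^p$ quasi-norm $\gtrsim\sqrt n$, since the $L^p$ and $L^2$ means of a lacunary trigonometric sum are comparable \cite[Chapter V, \S8]{Z}. This contradicts \eqref{false}.

\subsection{The range $0<s<M$, $s\le\sigma_p$}
Here $p<1$. Suppose first that
\begin{equation}\label{bad}
s<\sigma_p,\qquad\text{or}\qquad s=\sigma_p,\ r>1,\ \ga\ne-d .
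\end{equation}
Fix an integer $m>\sigma_p$ and a nonzero $\psi\in C_c^\infty((1,2)^d)$ whose moments of order less than $m$ vanish. On the disjoint cubes $Q_k=2^{-k}[1,2)^d$, $k\ge1$, put
\[
c_{Q_k}=2^{kd}t_k,\qquad a_{Q_k}=c_{Q_k}\psi(2^k\cdot),\qquad t_k=1/k .
\]
Let $c_Q=0$ and $a_Q=0$ for all other cubes. Then
\[
\|c\|_{Z_q}\approx\|(2^{k\delta(q)}t_k)\|_{\ell^q},\qquad\delta(q)=b+d-\frac{d+\ga}q,\qquad\delta(p)=s-\sigma_p .
\]
Take $q_0<p<q_1$ close to $p$. If $s<\sigma_p$, then $c\in Z_{q_0}\cap Z_{q_1}\subset Z$. In the other case of \eqref{bad} we have $\delta(q_0)\ne\delta(q_1)$ and $\delta(p)=0$. The two weighted sequence spaces then interpolate to $\ell^r$ \cite[Theorem 5.6.1]{BL}, and the linearity of $t\mapsto c$ gives $\|c\|_Z\lc\|t\|_{\ell^r}<\infty$.

By Proposition \ref{synth}, the pointwise sum $F=\sum_ka_{Q_k}$ belongs to $\fB$. It is not integrable near the origin, since $\int_{Q_k}|F|=\|\psi\|_1/k$. So (B) fails.

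Since $\int\psi=0$, the same series converges in $\cS'$ to a distribution $\widetilde F$ which agrees with $F$ away from the origin. By Lemma \ref{atoms} (iii), (iv), $\widetilde F\in\cB$. A tempered function agreeing with $\widetilde F$ on $\cS_\infty$ would differ from it by a polynomial, and $F$ would be locally integrable. So (A) fails too.

It remains to disprove (B) when $s=\sigma_p$ and either $r\le1$ or $\ga=-d$. Let $f\in C_c^\infty((0,1)^d)$ with $\int f=1$. Then $f\in\fB$ by Proposition \ref{synth}. But $\|L_kf\|_1\ge|\widehat f(2^ke_1)|\to1$ as $k\to-\infty$, so $f\notin\cB$ by \eqref{L1}. \qed

\section{Proof of Theorem \ref{bv}}\label{s6}

The main step is a Marchaud type inequality at the critical smoothness $s=M$. The usual proof of Marchaud's inequality sums a geometric series, which diverges here. We let a convex functional telescope across the scales instead, a device familiar from martingale inequalities.

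\begin{proposition}\label{march}
Let $\ga\ne0$, let $f$ be measurable, and suppose that $V=\sup_{h\ne0}|h|^{-M}\|\Delta_h^Mf\|_1$ is finite. Then
\[
\|\cQ_{M,M+\ga}f\|_{L^{1,\infty}(\nu_\ga)}\lc V+\|\cQ_{M+1,M+\ga}f\|_{L^{1,\infty}(\nu_\ga)} .
\]
\end{proposition}

\begin{proof}
For $\tau>0$ and $z\in\mathbb C$ let $\Theta_\tau(z)=(\tau^2+|z|^2)^{1/2}-\tau$. This function is convex in $z$, its Hessian has norm at most $1/\tau$, and
\begin{equation}\label{th1}
\max\{0,|z|-\tau\}\le\Theta_\tau(z)\le|z| .
\end{equation}
Integrating $\partial_\tau\Theta_\tau(z)=\tau(\tau^2+|z|^2)^{-1/2}-1$, we find for each $\kappa>1$ a constant $\varepsilon_\kappa>0$ with
\begin{equation}\label{th2}
\Theta_\tau(z)-\Theta_{\kappa\tau}(z)\ge\varepsilon_\kappa\,\tau\,\mathbf 1_{\{|z|>\tau\}} .
\end{equation}

Fix $\la>0$ and $h$ with $1\le|h|<2$. For $k\in\Z$ put
\[
h_k=2^{-k}h,\quad\tau_k=\la|h_k|^\ga,\quad U_k=|h_k|^{-M}\Delta^M_{h_k}f,\quad m_k=\tau_k\meas\{|U_k|>\tau_k\}.
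\]
Since $\Delta_{2h}f(x)=\Delta_hf(x)+\Delta_hf(x+h)$, the function $U_{k-1}$ is an average of translates of $U_k$:
\[
U_{k-1}(x)=\sum_{i=0}^M\pi_iU_k(x+ih_k),\qquad\pi_i=2^{-M}\binom Mi .
\]
For a convex function $\Theta$ we therefore have
\[
J_k[\Theta](x):=\sum_{i=0}^M\pi_i\Theta(U_k(x+ih_k))-\Theta(U_{k-1}(x))\ge0 .
\]
The numbers $I_k=\int\Theta_{\tau_k}(U_k)\,dx$ lie in $[0,V]$, and
\begin{equation}\label{tele}
I_k-I_{k-1}=\int J_k[\Theta_{\tau_k}]\,dx+\int(\Theta_{\tau_k}-\Theta_{\tau_{k-1}})(U_{k-1})\,dx .
\end{equation}
If $\ga>0$, the last integral is $\gtrsim m_{k-1}$ by \eqref{th2}, so that $\sum_km_k\lc V$.

If $\ga<0$, then $\tau_k=2^{|\ga|}\tau_{k-1}$. Now \eqref{th2} and \eqref{tele} give, for some $\varepsilon=\varepsilon(\ga)>0$,
\begin{equation}\label{neg}
\varepsilon\,m_{k-1}\le I_{k-1}-I_k+\int J_k[\Theta_{\tau_k}]\,dx .
\end{equation}
Let $W_k=|h_k|^{-M}|\Delta_{h_k}^{M+1}f|$. The points $U_k(x+ih_k)$, $0\le i\le M$, form a set of diameter at most $D_k(x)=\sum_{i=0}^{M-1}W_k(x+ih_k)$. Taylor's formula at their barycentre $U_{k-1}(x)$ gives $J_k[\Theta_\tau]\le D_k^2/\tau$. Also $J_k[\Theta_\tau]\le J_k[|\cdot|]+\tau$ by \eqref{th1}. As $J_k[|\cdot|]\ge0$, these two bounds combine to
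\[
J_k[\Theta_{\tau_k}]\le J_k[|\cdot|]+\tau_k\min\{1,D_k^2/\tau_k^2\}.
\]
The integrals $\int J_k[|\cdot|]\,dx=\|U_k\|_1-\|U_{k-1}\|_1$ telescope as well. Summing \eqref{neg} over finite intervals of $k$ and passing to the limit, we get
\[
\sum_km_k\lc V+\sum_k\tau_k\int\min\{1,W_k^2/\tau_k^2\}\,dx .
\]

This inequality thus holds for both signs of $\ga$. Integrate it over $1\le|h|<2$ against $|h|^{-d}dh$. With $G=\cQ_{M+1,M+\ga}f$ the result is
\[
\la\,\nu_\ga\{|\cQ_{M,M+\ga}f|>\la\}\lc V+\la\int\min\{1,|G|^2/\la^2\}\,d\nu_\ga .
\]
The last term equals $2\la^{-1}\int_0^\la t\,\nu_\ga\{|G|>t\}\,dt$, which is at most $2\|G\|_{L^{1,\infty}(\nu_\ga)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bv}]
Here $p=1$, $r=\infty$, $s=M$ and $b=M+\ga$. Let $f\in\BV^M\cap\cB$. Then $V\lc\|\nabla^Mf\|_{\mathcal M}$, and in particular $f$ has decaying differences of order $M+1$. Apply Theorem \ref{main} and Lemma \ref{unique} with $M+1$ in place of $M$. They give $\|\cQ_{M+1,b}f\|_{L^{1,\infty}(\nu_\ga)}\lc\|f\|_{\cB}$. Proposition \ref{march} now yields $\|f\|_\fB\lc\|\nabla^Mf\|_{\mathcal M}+\|f\|_{\cB}$.

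Conversely, let $\|f\|_\fB\le1$. By Theorem \ref{main} (ii), $f$ is tempered and $\|f\|_{\cB}\lc1$. It remains to bound $\|\nabla^Mf\|_{\mathcal M}$; for $M=1$ this bound is \cite[Theorem 1.4]{BSVY}. Put $y_k=|\nabla^M\Phi_kf|$. Theorem \ref{low} says that
\[
\sum_k2^{-k\ga}\meas\{2^{k\ga}y_k>\la\}\lc\la^{-1},\qquad\la>0 .
\]
With $v$ as in its proof, Lemma \ref{avg} and \eqref{single} for $c_Q=v_k^*(x_Q)$ give $\|y_k\|_\infty\lc2^{kd}$. So there is a constant $K$ such that, for all $n\ge1$,
\[
\sum_{k=1}^n\int(y_k-2^{-n})_+\,dx\le\int_{2^{-Kn}}^{2^{Kn}}\sum_{k=1}^n2^{-k\ga}\meas\{2^{k\ga}y_k>\la\}\,d\la\lc n .
\]
Choose $k_n\in[n/2,n]$ with $\int(y_{k_n}-2^{-n})_+\,dx\lc1$. For $\psi\in C_c^\infty$ and $|\beta|=M$,
\[
|\langle\partial^\beta\Phi_{k_n}f,\psi\rangle|\lc\|\psi\|_\infty+2^{-n}\|\psi\|_1 .
\]
Letting $n\to\infty$ gives $\|\nabla^Mf\|_{\mathcal M}\lc1$.
\end{proof}

\section{Interpolation and approximation}\label{s7}

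\begin{proof}[Proof of Theorem \ref{interp}]
We have $b=s_i+\ga/p_i$ for $i=0,1$. So the linear operator $\cQ_{M,b}$ is bounded from $\dot W_M^{s_i,p_i}$ to $L^{p_i}(\nu_\ga)$. This embeds the interpolation space into $\fB$.

Conversely, given $f\in\fB$, take $c$ and $a$ from Proposition \ref{dec}. Define a linear operator, which depends on $f$, by
\[
S(t)=\Sigma\big((t_Qa_Q/c_Q)_{Q\in\cD}\big),
\]
where terms with $c_Q=0$ are omitted. By Proposition \ref{synth}, $S:Z_{p_i}\to\dot W_M^{s_i,p_i}$ is bounded, with norm bounded independently of $f$. Moreover $[Z_{p_0},Z_{p_1}]_{\theta,r}=Z$, and $S(c)=f$ modulo $\cP_{M-1}$. Hence the interpolation quasi-norm of $f$ is $\lc\|c\|_Z\lc\|f\|_\fB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{appr}]
Choose $0<\alpha_0<\alpha<\alpha_1<\min\{M,N\}/d$. Write $\alpha=(1-\theta)\alpha_0+\theta\alpha_1$, $s_i=\alpha_id$ and $1/p_i=\alpha_i+1/q$. We use two known facts. First, the natural injection $L^q\to\cS_\infty'$ maps $\cA^{\alpha_i}_{p_i}$ isomorphically onto $\dot B^{s_i}_{p_i,p_i}$; see \cite{DJP}, \cite[\S7.6]{D}, and \cite{Ky} for wavelet expansions in homogeneous spaces. Second, $[\cA^{\alpha_0}_{p_0},\cA^{\alpha_1}_{p_1}]_{\theta,r}=\cA^\alpha_r$ \cite[Chapter 7, \S9]{DL}.

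Since $q>1$, we have $\sigma_{p_i}<s_i<M$. So Theorem \ref{main} identifies $\dot B^{s_i}_{p_i,p_i}$ with $\dot W^{s_i,p_i}_M$. By Lemma \ref{unique}, the representative in $L^q$ agrees with $f_\circ$ modulo $\cP_{M-1}$. Thus the map $f\mapsto f+\cP_{M-1}$, which is injective on $L^q$, is an isomorphism of $\cA^{\alpha_i}_{p_i}$ onto $\dot W^{s_i,p_i}_M$ for $i=0,1$.

Theorem \ref{interp} applies with $\ga=-d$ and $b=-d/q$. It shows that the same map is an isomorphism of $\cA^\alpha_r$ onto $\fB_{M,\alpha d,p}(-d,r)$. Since $\sigma_p<\alpha d<M$, this space is $\cB^{\alpha d}_p(-d,r)$ by Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} J. Bergh, J. L\"ofstr\"om. \emph{Interpolation spaces. An introduction.} Springer, 1976.

\bibitem{BSVY} H. Brezis, A. Seeger, J. Van Schaftingen, P.-L. Yung. Families of functionals representing Sobolev norms. Anal. PDE 17 (2024); arXiv:2109.02930.

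\bibitem{BVY} H. Brezis, J. Van Schaftingen, P.-L. Yung. A surprising formula for Sobolev norms. Proc. Natl. Acad. Sci. 118 (2021), e2025254118.

\bibitem{CYYZ} Y. Chen, D. Yang, W. Yuan, Y. Zhang. On two questions by Brezis et al concerning the critical difference quotient characterization of first-order Sobolev spaces. arXiv:2609.19029.

\bibitem{CDDD} A. Cohen, W. Dahmen, I. Daubechies, R. DeVore. Harmonic analysis of the space $BV$. Rev. Mat. Iberoamericana 19 (2003), 235--263.

\bibitem{DLev} S. Dekel, D. Leviatan. Whitney estimates for convex domains with applications to multivariate piecewise polynomial approximation. Found. Comput. Math. 4 (2004), 345--368.

\bibitem{D} R. DeVore. Nonlinear approximation. Acta Numerica 7 (1998), 51--150.

\bibitem{DJP} R. DeVore, B. Jawerth, V. Popov. Compression of wavelet decompositions. Amer. J. Math. 114 (1992), 737--785.

\bibitem{DL} R. DeVore, G. Lorentz. \emph{Constructive approximation.} Springer, 1993.

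\bibitem{DP} R. DeVore, V. Popov. Interpolation of Besov spaces. Trans. Amer. Math. Soc. 305 (1988), 397--414.

\bibitem{DSSVY} \'O. Dom\'inguez, A. Seeger, B. Street, J. Van Schaftingen, P.-L. Yung. Spaces of Besov--Sobolev type and a problem on nonlinear approximation. J. Funct. Anal. 284 (2023); arXiv:2112.05539.

\bibitem{FJ} M. Frazier, B. Jawerth. Decomposition of Besov spaces. Indiana Univ. Math. J. 34 (1985), 777--799.

\bibitem{HN} L. I. Hedberg, Yu. Netrusov. \emph{An axiomatic approach to function spaces, spectral synthesis, and Luzin approximation.} Mem. Amer. Math. Soc. 188 (2007), no. 882.

\bibitem{HLYYZ} P. Hu, Y. Li, D. Yang, W. Yuan, Y. Zhang. Sharp Brezis--Seeger--Van Schaftingen--Yung formulae for higher-order gradients in ball Banach function spaces. arXiv:2505.16110.

\bibitem{K1} V. L. Krepkogorski\u\i. Interpolation in Lizorkin--Triebel and Besov spaces. Mat. Sb. 185 (1994), no. 7, 63--76.

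\bibitem{K2} V. L. Krepkogorski\u\i. Interpolation and embedding theorems for quasinormed Besov spaces. Russian Math. (Iz. VUZ) 43 (1999), no. 7, 21--26.

\bibitem{Ky} G. Kyriazis. Decomposition systems for function spaces. Studia Math. 157 (2003), 133--169.

\bibitem{Sch} C. Schneider. On dilation operators in Besov spaces. Rev. Mat. Complut. 22 (2009), 111--128.

\bibitem{ST} W. Sickel, H. Triebel. H\"older inequalities and sharp embeddings in function spaces of $B^s_{pq}$ and $F^s_{pq}$ type. Z. Anal. Anwendungen 14 (1995), 105--140.

\bibitem{T} H. Triebel. \emph{Theory of function spaces.} Birkh\"auser, 1983.

\bibitem{Z} A. Zygmund. \emph{Trigonometric series}, Vol. I, 2nd ed. Cambridge University Press, 1959.

\end{thebibliography}
\end{document}
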